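\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathbf I}
\newcommand{\cT}{\mathbf T}
\newcommand{\cF}{\mathbf F}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\title{Classical lambda calculus in a single topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyland's Fundamental Theorem identifies $\lambda$-theories with $\Lambda$-algebras by representing each algebra as a reflexive object in a topos built from that algebra. I show that the topos can be fixed in advance. The presheaf topos of any non-trivial $\lambda$-theory represents all $\lambda$-theories, and their category is a localisation of a category of its reflexive objects. This answers a question of Hyland. A related construction realises every equational theory of the $\lambda$-calculus by a reflexive compactly generated Hausdorff space.
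\end{abstract}

\section{Introduction}

Scott \cite{Scott} showed that every interpretation of the $\lambda$-calculus comes from a reflexive object in some cartesian closed category. Hyland \cite{Hyland} made this the basis of an equivalence between $\lambda$-theories and $\Lambda$-algebras, his Fundamental Theorem. In both accounts the ambient category is manufactured from the interpretation which it is to contain, so neither says how much a given category can represent. The presheaf topos $P\cL$ of a $\lambda$-theory $\cL$ contains a reflexive object representing $\cL$, and in his closing section Hyland asks for a characterisation of the theories represented by all its reflexive objects.

The answer is that, unless $\cL$ is trivial, every $\lambda$-theory is represented up to isomorphism. There is no bound on its size, it need not have enough points, and it need satisfy none of the special equations of $\cL$. Maps are recovered as well. Theorem \ref{main} adds a third term to Hyland's equivalence: a full subcategory of the reflexive objects of $P\cL$, localised at the homomorphisms which are bijective on points. In particular the whole of the Fundamental Theorem can be carried out among the actions of one countable monoid.

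A similar method applies in a more familiar category. Hofmann and Mislove \cite{HM} proved that compact Hausdorff models of the $\lambda$-calculus are degenerate, and Rice \cite{Rice} excluded countably compact ones. That leaves the question whether compactly generated Hausdorff spaces contain any non-trivial reflexive object, and I know of no earlier example. Theorem \ref{top} provides one for every consistent equational theory, including $\lambda\beta$ and $\lambda\beta\eta$. By contrast some equational theories have no Scott-continuous model \cite{HR}. The nearest positive results known to me are the $\omega_1$-continuous model of exactly $\lambda\beta\eta$ in \cite{DHP} and Salibra's completeness theorem for metrizable topological models \cite{Salibra}, in which continuous maps are not required to be representable.

Recent work on Hyland's theorem has varied the calculus. De Faveri \cite{DeFaveri} treats the linear case and Nester \cite{Nester} the planar one, while \cite{LWA} formalises and compares the constructions of Scott and Hyland. In all of these the representing category depends on the model. Closer to my problem is the representation of abstract clones by spaces and unary algebras, due to Trnkov\'a and Sichler \cite{Trnkova,TS}. That concerns the sets of maps $X^n\to X$. Here one has to control the object $X^X$ as well, in a category which one does not get to choose.

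The plan is to adjoin indeterminates to an algebra and tie them together so tightly that only polynomial maps survive. The sources of rigidity are borrowed. Cofinal sequences of ordinals are used in this way by Vop\v enka, Pultr and Hedrl\'\i n \cite{VPH}, and disjoint stationary sets by Shelah \cite{Shelah}. The subset of the plane in Section \ref{spaces} adapts a construction of de Groot \cite{deGroot}. I work in ZFC.

\section{Algebras}

\subsection{Theories and presheaves}

I use the terminology of \cite{Hyland}. A \emph{$\lambda$-theory} is an algebraic theory, or abstract clone, $\cL$ with maps $\rho:\cL(n)\to\cL(n+1)$ and $\lambda:\cL(n+1)\to\cL(n)$ which are compatible with substitution and satisfy $\rho\lambda=\mathrm{id}$. Terms modulo $\beta$-equality form the initial $\lambda$-theory $\Lambda$. In a $\Lambda$-algebra I write application as $a\cdot b$, and I use the constants $\cI=\lambda x.x$, $\one=\lambda xy.xy$, $\cT=\lambda xy.x$ and $\cF=\lambda xy.y$. The free extension of $A$ by a set $G$ of generators is $A[G]$.

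\begin{theorem}[{Hyland \cite[Section 4.5]{Hyland}}]\label{hyland}
The functor $\cL\mapsto\cL(0)$ is an equivalence from $\lambda$-theories to $\Lambda$-algebras. Its inverse takes $A$ to the theory $\Lambda_A$ with $\Lambda_A(n)=A[z_1,\dots,z_n]$. Moreover $a\mapsto a\cdot z$ is a bijection from $\{a\in A\mid\one\cdot a=a\}$ to $A[z]$.
\end{theorem}

A presheaf on $\cL$ is a family of sets $X(n)$ with an associative unital action $X(n)\times\cL(m)^n\to X(m)$. Presheaves form a topos $P\cL$. If $U$ is the presheaf $\cL$ itself, then $P\cL(U^k,X)\cong X(k)$ and $X^{U^k}\cong X(k+-)$ by \cite[Section 2.3]{Hyland}. Hence
\begin{equation}\label{exp}
X^X(k)\cong P\cL\big(X,X(k+-)\big).
\end{equation}

\subsection{Supports}

Let $A$ have more than one element. If $x\in A[G]$ lies in both $A[G_1]$ and $A[G_2]$ then it lies in $A[G_1\cap G_2]$, as one sees by sending the generators outside $G_1$ to $\cI$. So there is a least set $\supp x$ of generators over which $x$ is defined, and it is finite.

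A polynomial $t$ over $A[G]$ is an element of $A[G][\xi_1,\dots,\xi_r]$. Call it \emph{reduced} if every $\xi_j$ is in its support. I use the following facts constantly.
\begin{itemize}
\item The support of $t(x_1,\dots,x_r)$ lies in the union of the supports of $t$ and the $x_j$.
\item Let $g_1,\dots,g_r$ be distinct generators. On polynomials whose supports avoid them, $t\mapsto t(g_1,\dots,g_r)$ merely renames generators. So it is injective, and for reduced $t$ every $g_j$ lies in the support of the result.
\item If $a\cdot g=a'\cdot g$ for a generator $g$ outside $\supp a\cup\supp a'$, then $\one\cdot a=\one\cdot a'$. This follows from the previous fact and Theorem \ref{hyland}.
\end{itemize}

\subsection{Complete algebras}

Let $X$ be a $\Lambda$-algebra in a cartesian closed category. Write $\Gamma X$ for its algebra of points $1\to X$, $\End(X)$ for its theory of maps $X^n\to X$, and $\rho:X\to X^X$ for the transpose of application.

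\begin{definition}
$X$ is \emph{complete} if there is a map $\lambda:X^X\to X$ such that $\rho\lambda$ is the identity and $\lambda\rho$ is $x\mapsto\one\cdot x$.
\end{definition}

\begin{proposition}\label{recognise}
A complete $X$ is a reflexive object, and $\End(X)\cong\Lambda_{\Gamma X}$ as $\lambda$-theories. If $\one=\cI$ in $\Gamma X$ then $X\cong X^X$.
\end{proposition}
\begin{proof}
The algebra structure is a map of algebraic theories $\Lambda\to\End(X)$, $s\mapsto s_X$, and it clearly commutes with $\rho$. For $s\in\Lambda(n+1)$ the transpose of $s_X$ is $\rho\circ(\lambda s)_X$. So the abstraction of $s_X$ is $\one\cdot(\lambda s)_X=(\lambda s)_X$. Thus we have a map of $\lambda$-theories, and the $\Lambda$-algebra $\End(X)(0)$ is $\Gamma X$. Now apply Theorem \ref{hyland}. The last claim is immediate.
\end{proof}

\section{Complexes}

Fix a non-trivial $\lambda$-theory $\cL$ and put $C=\cL(0)$. Every $\cL(n)$ is a retract of $C$, so $C$ has more than one element. The pairing $\langle a,b\rangle=\lambda x.xab$ is injective, so the cardinal $\mu$ of $C$ is infinite.

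Let $W(n)$ be the set of functions $C^n\to C$ defined by elements of $\cL(n)$. It has size $\mu$ and contains the constant functions, which I identify with their values. A \emph{substitution} is a function $\sigma:C^m\to C^n$ with components in $W(m)$. Since $W$ is a quotient of the algebraic theory $\cL$, its presheaves form a full subcategory of $P\cL$. All the presheaves I construct lie there.

For $x\in X(n)$ I write the action as $x\sigma\in X(m)$. The addition of dummy variables is a split injection and is left implicit. Write $x\approx x'$ when $x,x'\in X(n)$ \emph{have the same points}, that is, when $xc=x'c$ for all $c\in C^n$. Substitution preserves this relation. Finally, for $y\in X(m+1)$ and $c\in C$, let $y_c\in X(m)$ be the result of putting $c$ for the last variable. The same notation applies to substitutions.

\subsection{Colouring the constants}

Let $K=\{0,1\}\sqcup\mathbb N^2$, and let $J$ be a countably infinite set disjoint from $K$. The elements of $K\cup J$ are the \emph{colours}. We need a colouring of $C$ which is unrelated to the definable functions.

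\begin{lemma}\label{colour}
There is a map $\chi:C\to K\cup J$ such that every finite $\Sigma\subseteq W(m+1)$ has a \emph{test set}: a set $D\subseteq C$ on which $\chi$ takes each colour infinitely often and such that, for $\sigma,\sigma'\in\Sigma$,
\begin{enumerate}
\item[(a)] the truth of $\sigma_c=\sigma'_c$ and the truth of $\sigma_c\in C$ are independent of $c\in D$;
\item[(b)] the map $c\mapsto\sigma_c$ is constant or injective on $D$;
\item[(c)] if the $\sigma_c$ lie in $C$, then either $\sigma_c=c$ throughout $D$ or $\chi(\sigma_c)$ is independent of $c\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may restrict attention to sets $\Sigma$ containing the last projection. There are $\mu$ of these. If an infinite $D$ satisfies (a) and (b), let the \emph{petal} of $c\in D$ consist of those $\sigma_c\in C$ for which $\sigma\in\Sigma$ falls in the injective case of (b). It is finite and contains $c$. By repeated thinning, every infinite subset of $C$ has a countably infinite subset which satisfies (a) and (b) and has pairwise disjoint petals.

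I claim that such sets $D_\Sigma$ can be chosen with all petals disjoint, even for different $\Sigma$. If $\mu$ is countable, start with any choice and thin it in $\omega$ steps. Visit each $\Sigma$ infinitely often, and at each visit retain an element whose petal misses the finitely many petals already retained.

If $\mu$ is uncountable, choose the $D_\Sigma$ by a recursion of length $\mu$. At any stage the union $Y$ of the earlier petals has size less than $\mu$. Classify the $c\in C\setminus Y$ by recording which $\sigma_c$ lie in $Y$ and what their values are. There are fewer than $\mu$ classes, so some class is infinite. Choose $D_\Sigma$ inside it. Its petals then miss $Y$, and the claim follows.

Let $\chi$ take every colour infinitely often on each $D_\Sigma$, and the value $0$ elsewhere. An element of the petal of $c$ other than $c$ lies in none of the chosen sets, so it has colour $0$. This gives (c).
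\end{proof}

Fix such a colouring $\chi$.

\subsection{Frames}

A \emph{frame} consists of a regular cardinal $\kappa\geq\aleph_2$, a set $S\subseteq\kappa$ of ordinals of cofinality $\omega$, and for each $\delta\in S$ a sequence $\delta_0<\delta_1<\cdots$ with supremum $\delta$. Its \emph{vertices} are the non-empty strictly decreasing finite sequences of ordinals below $\kappa$. The \emph{height} $\hgt v$ of a vertex is its last entry. There are partial operations $f_l$ on vertices, for $l\in\mathbb N$:
\begin{itemize}
\item $f_0$ is the identity;
\item $f_1$ deletes the last entry, and is undefined on sequences of length one;
\item $f_{l+2}$ takes $(\delta)$ to $(\delta_l)$ for $\delta\in S$, and fixes all other vertices.
\end{itemize}

Consider a family of frames $(\kappa_\beta,S_\beta)$, and let $V$ be the disjoint union of their vertex sets $V_\beta$. Call the frame with index $\alpha$ \emph{distinguished} if $\kappa_\beta\leq\kappa_\alpha$ for all $\beta$, and $S_\alpha$ is stationary in $\kappa_\alpha$ and disjoint from every $S_\beta$ with $\beta\neq\alpha$.

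\begin{lemma}\label{rigid}
Let $\alpha$ be distinguished, and let $\Phi$ assign a finite subset of $V$ to each $v\in V_\alpha$. Suppose that whenever $f_lv$ is defined we have $\Phi(f_lv)\subseteq f_l[\Phi(v)]$, with equality if $f_l$ is defined and injective on $\Phi(v)$. Then $\Phi(v)\subseteq\{v\}$ for some $v\in V_\alpha$.
\end{lemma}
\begin{proof}
First, $w\in\Phi(v)$ implies $\hgt w\geq\hgt v$, by induction on $\hgt v$. Indeed for $\gamma<\hgt v$ let $v'$ be $v$ followed by $\gamma$. Then $v=f_1v'$, so $w=f_1w'$ for some $w'\in\Phi(v')$, and $\hgt w>\hgt w'\geq\gamma$.

Now consider the $\delta<\kappa_\alpha$ such that, for every $\gamma<\delta$, all entries of all members of $\Phi((\gamma))$ are below $\delta$. They form a closed unbounded set, so one of them lies in $S_\alpha$. Take $v=(\delta)$ and $w\in\Phi(v)$. For large $l$ the operation $f_{l+2}$ is injective on the finite set $\Phi(v)$, so $f_{l+2}w\in\Phi((\delta_l))$ has its entries below $\delta$. But $\hgt w\geq\delta$, so $w$ is moved by these operations. Thus $w=(\epsilon)\in V_\beta$ for some $\beta$, where $\epsilon\in S_\beta$, $\epsilon\geq\delta$, and $\epsilon_l<\delta$ for all large $l$. It follows that $\epsilon=\delta$, whence $\beta=\alpha$ and $w=v$.
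\end{proof}

\subsection{Cells}

Let $X$ be a $\Lambda$-algebra in presheaves on $W$. Take a subpresheaf $\partial\subseteq W^n$ containing the constant substitutions, and a map of presheaves $b:\partial\to X$. To \emph{attach a cell} $e$ with boundary $b$ is to form
\[
X'(m)=X(m)\big[\,e\tau\mid\tau\in W(m)^n\setminus\partial(m)\,\big].
\]
For $\tau\in\partial(m)$ put $e\tau=b(\tau)$, and extend the action homomorphically by $(e\tau)\sigma=e(\tau\sigma)$. This is the pushout of $X$ along the map of free $\Lambda$-algebras induced by $\partial\subseteq W^n$. Note that $X'(0)=X(0)$. The new generators are the \emph{instances} of $e$, and I write $e$ also for $e\,\mathrm{id}\in X'(n)$.

I use cells in two ways. A \emph{switch} is a cell $s$ with $n=2$ whose boundary is defined on constants only, by
\[
s(c,d)=\begin{cases}\cT&\text{if }\chi(c)=\chi(d)\in J,\\ \cF&\text{otherwise.}\end{cases}
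\]
A \emph{link} is specified by a frame and a pair $x\approx x'$ in $X(n)$ with $n\geq1$. First, for each vertex $v$ and $i\in\mathbb N$, attach a cell $g_{v,i}$ in $n$ variables whose boundary is defined on constants only, by $g_{v,i}c=xc$. For each colour $q$ put
\[
h_v^q=\begin{cases}
x'&\text{if }q=1,\\
g_{f_lv,i}&\text{if $q=(l,i)$ and $f_lv$ is defined,}\\
x&\text{otherwise.}
\end{cases}
\]
Then for each vertex $v$ attach a cell $h_v$ in $n+1$ variables. Its boundary is defined on the pairs $(\tau,\sigma)\in W(m)^n\times W(m)$ in which $\tau$ or $\sigma$ is constant, by
\[
h_v(\tau,\sigma)=x\tau\quad(\tau\text{ constant}),\qquad
h_v(\tau,c)=h_v^{\chi(c)}\tau\quad(c\in C).
\]
The two clauses agree where both apply, because $h_v^q\approx x$.

\begin{definition}
An \emph{extension} of $X$ is obtained by attaching a well-ordered sequence of switches and links, taking unions at limits. A \emph{complex over $A$} is an extension of the constant presheaf on the $\Lambda$-algebra $A$. It is \emph{saturated} if it has a switch, and every pair $x\approx x'$ in $X(n)$, $n\geq1$, has a link whose frame is distinguished among the frames of all its links.
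\end{definition}

For a complex over $A$ we have $\Gamma X=X(0)=A$, and each $X(m)$ is the free extension of $A$ by instances of cells.

\begin{proposition}\label{saturate}
Every complex has a saturated extension. The pushout of an extension $X\subseteq X'$ along a homomorphism $X\to Y$ of complexes is an extension of $Y$.
\end{proposition}
\begin{proof}
Choose an uncountable cardinal $\theta$ bounding $\mu$, the sizes of the $X(n)$ and the cardinals of the existing frames. Let $\kappa=\theta^+$. By Ulam's theorem the ordinals of cofinality $\omega$ between $\theta$ and $\kappa$ split into $\kappa$ disjoint stationary sets \cite[Chapter 8]{Jech}. Divide these into $\omega$ batches of $\kappa$ sets each. Attach a switch and then proceed in $\omega$ rounds. In each round attach a link for every pair $x\approx x'$ then present, using different sets from the next batch. At no stage are there more than $\kappa$ pairs, and the union is saturated.

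A homomorphism $f$ preserves $\cT$, $\cF$ and $\approx$. So it pushes a switch out to a switch, and a link on $(x,x')$ to a link on $(fx,fx')$ with the same frame.
\end{proof}

\subsection{Varying a constant}

From here to the end of Section \ref{switch}, $X$ is a complex over a non-trivial $A$. We examine how $y_c$ can depend on $c$. For a test set $D$, let $D_K$ and $D_J$ be the parts with colours in $K$ and $J$.

\begin{lemma}\label{curve}
For each $y\in X(m+1)$ there is a finite $\Sigma\subseteq W(m+1)$ with the following property. If $D$ is a test set for $\Sigma$, then on each of $D_K$ and $D_J$ we can write $y_c=t(e^1_c,\dots,e^r_c)$, where $t$ is a fixed polynomial over $A$ and each family $e^j$ is of one of these kinds:
\begin{enumerate}
\item[(i)] a family of generators $e\tau_c$, for a fixed cell $e$ and a tuple $\tau$ from $\Sigma$;
\item[(ii)] on $D_K$ only, a family $h_v^{\chi(c)}\tau_c$, for a fixed vertex $v$ and a tuple $\tau$ from $\Sigma$ with every $\tau_c$ non-constant;
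\item[(iii)] on $D_J$ only, a family with values in $\{\cT,\cF\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $y$ with this property form a subalgebra containing $A$, since we may take unions of the sets $\Sigma$. So it is enough to treat a generator $y$, and we use induction on the stage at which its cell was attached. Put the arguments of $y$ in $\Sigma$. By (a), either every $y_c$ is an instance of the same cell, giving kind (i), or every $y_c$ is given by the boundary. Suppose the latter.

If the cell is a switch we have kind (iii) on $D_J$. On $D_K$ the value is independent of $c$: by (c), either one argument is $c$ and the value is $\cF$, or both arguments have fixed colours.

Otherwise $y$ is $g_{v,i}\tau$ or $h_v(\tau,\sigma)$, for a link on some $(x,x')$. The elements $x\tau$ and $x'\tau$ involve earlier cells only. Add to $\Sigma$ the sets which the induction gives for them. If the $\tau_c$ are constant then $y_c=(x\tau)_c$ and we are done. In the remaining case $y=h_v(\tau,\sigma)$, the $\tau_c$ are non-constant, and $\sigma_c\in C$. Apply (c). If $\chi(\sigma_c)$ is fixed, then $y_c$ is $(x\tau)_c$, or is $(x'\tau)_c$, or is of kind (i). If $\sigma_c=c$, then $y_c$ is of kind (ii) on $D_K$ and equals $(x\tau)_c$ on $D_J$.
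\end{proof}

\begin{corollary}\label{corK}
Suppose that $y_c=z_{\chi(c)}$ whenever $\chi(c)\in K$. Then there are a reduced polynomial $t$ over $X(m)$ and distinct pairs $(v_j,\tau_j)$, each consisting of a vertex and a non-constant substitution, such that
\[
z_q=t(h^q_{v_1}\tau_1,\dots,h^q_{v_r}\tau_r)\qquad\text{for all }q\in K.
\]
\end{corollary}
\begin{proof}
Take an expression on $D_K$ from the lemma. By (a), two tuples from $\Sigma$ agree at every $c\in D$ or at none. Merge families of the same kind which have the same cell or vertex and agreeing tuples. Then discard indeterminates until the polynomial is reduced.

Choose $i$ such that no cell of the form $g_{v,i}$ is used in kind (i). For $c\in D$ of colour $(0,i)$ the $e^j_c$ are distinct generators, so they all lie in the finite set $\supp z_{(0,i)}$. There are infinitely many such $c$. By (b), each tuple $\tau_c$ which occurs is therefore independent of $c\in D$. The families of kind (i) are now fixed distinct generators, which we absorb into the polynomial. Since every colour in $K$ occurs on $D_K$, the result follows.
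\end{proof}

\begin{corollary}\label{corJ}
Suppose that $y_c=z_{\chi(c)}$ whenever $\chi(c)\in J$. Then $\{z_q\mid q\in J\}$ is finite.
\end{corollary}
\begin{proof}
Take an expression on $D_J$. Each family of kind (i) is constant or injective. Let $E$ be the finite set of values of the constant ones. Given $q\in J$, choose $c\in D$ of colour $q$ at which the injective families avoid $E\cup\supp z_q$. Sending their values at $c$ to $\cI$ shows that $z_q$ is a value of $t$ at arguments from the finite set $E\cup\{\cT,\cF,\cI\}$.
\end{proof}

\section{The function space of a complex}

Suppose now that $X$ is saturated. In view of (\ref{exp}), fix $k$ and a map of presheaves $\phi:X\to X(k+-)$. Thus $\phi(x\sigma)=\phi(x)\hat\sigma$, where $\hat\sigma=\mathrm{id}_{C^k}\times\sigma$. The aim is to show that $\phi$ is given by application. We first find a polynomial for $\phi$ on each pair $x\approx x'$, then on each $\approx$-class, and finally on all of $X$.

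\subsection{Interpolation}

\begin{lemma}\label{pair}
Let $x\approx x'$ in $X(n)$, $n\geq1$. There are a polynomial $t$ over $X(k+n)$ and non-constant substitutions $\tau_j:C^{k+n}\to C^n$ such that
\[
\phi(x)=t(x\tau_1,\dots,x\tau_r),\qquad\phi(x')=t(x'\tau_1,\dots,x'\tau_r).
\]
\end{lemma}
\begin{proof}
Take a link on $(x,x')$ with distinguished frame $\alpha$. For $v\in V_\alpha$ we have $\phi(h_v)_c=\phi(h_v^{\chi(c)})$. So Corollary \ref{corK} gives
\begin{equation}\label{faces}
\phi(h_v^q)=t_v(h^q_{v_1}\tau_1,\dots,h^q_{v_r}\tau_r)\qquad(q\in K),
\end{equation}
where the $v_j$ may belong to any links. Put $\Phi(v)=\{v_1,\dots,v_r\}$.

Suppose that $f_lv$ is defined. Choose $i$ such that no instance of any $g_{w,i}$ lies in the support of $t_v$, of $t_{f_lv}$ or of any $h^0_{v_j}\tau_j$. Consider the set of vertices $w$ for which an instance of $g_{w,i}$ lies in $\supp\phi(g_{f_lv,i})$. Equation (\ref{faces}) for $f_lv$ at the colour $(0,i)$ shows that this set is $\Phi(f_lv)$. Equation (\ref{faces}) for $v$ at the colour $(l,i)$ shows that it is contained in $f_l[\Phi(v)]$. If $f_l$ is defined and injective on $\Phi(v)$, then the arguments in the latter equation are distinct generators outside $\supp t_v$, and we have equality.

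By Lemma \ref{rigid} some $v$ has all $v_j=v$. For this $v$, read (\ref{faces}) at the colours $0$ and $1$.
\end{proof}

Say that a cell is \emph{fresh} for $y$ if none of its instances lies in the support of any $y\sigma$. All but countably many cells are fresh for a given $y$. This follows by induction on the attachment of cells, because the boundary values of a cell lie in $A$ or arise by substitution from countably many earlier elements.

For $x\in X(n)$ with $n\geq1$, a link on $(x,x)$ supplies at least $\aleph_2$ cells $g=g_{v,i}\approx x$. I call these \emph{generic over $x$}. For such $g$, the $g\tau$ with $\tau$ non-constant are distinct generators, and the remaining $g\tau$ lie in $A$.

\begin{lemma}\label{class}
Let $x\in X(n)$, $n\geq1$. There are a reduced polynomial $T$ over $X(k+n)$ and distinct non-constant substitutions $\tau_j:C^{k+n}\to C^n$ such that $\phi(x')=T(x'\tau_1,\dots,x'\tau_r)$ for all $x'\approx x$.
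\end{lemma}
\begin{proof}
For $g$ generic over $x$, obtain a polynomial $T_g$ from $\phi(g)$ by replacing each instance $g\tau$ with an indeterminate $\xi_\tau$. Write $T_g[x']$ for its value at $\xi_\tau=x'\tau$. I claim that
\begin{equation}\label{fresh}
\phi(x')=T_g[x']\quad\text{if $x'\approx x$ and $g$ is fresh for $x'$ and $\phi(x')$.}
\end{equation}
Let $\theta$ be the endomorphism of $X(k+n)$ over $A$ which sends each instance $g\tau$ to $x'\tau$ and fixes the other generators. It fixes $\phi(x')$ and every $x'\tau$. Lemma \ref{pair} for the pair $(g,x')$ therefore gives $\theta\phi(g)=\theta\phi(x')=\phi(x')$. This is (\ref{fresh}).

Take a set $G$ of $\aleph_1$ cells generic over $x$, and a further one $g'$ which is fresh for every $\phi(g)$ with $g\in G$. For all but countably many $g\in G$, (\ref{fresh}) gives $T_g[g']=\phi(g')=T_{g'}[g']$. Neither polynomial has an instance of $g'$ in its support, so $T_g=T_{g'}$. Given $x'\approx x$, one of these $g$ is also fresh for $x'$ and $\phi(x')$. Hence $T=T_{g'}$ will do.
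\end{proof}

\subsection{Removing the substitutions}

The pairing of $\cL$ now lets us dispose of the $\tau_j$.

\begin{proposition}\label{psi}
There is a map of presheaves $\psi:X\to X(k+-)$ such that $\phi(x)=\psi(x)\cdot x$, and $\psi(x)=\psi(x')$ whenever $x\approx x'$.
\end{proposition}
\begin{proof}
Let $x\in X(n)$, $n\geq0$. Write $u$ for its variables and $p$ for the $k$ parameters. Regard $x$ as an element of $X(n+1)$ with a dummy last variable $w$, and apply Lemma \ref{class}. We get $T$ and a finite set $E=\{\tau_1,\dots,\tau_r\}$. Let $g\in X(n+1)$ be generic over $x$ and fresh for the generators in $\supp T$.

For any substitution of the form $\sigma(u,w)=(u,\sigma'(u,w))$ we have $g\sigma\approx x$. So naturality of $\phi$ gives
\begin{equation}\label{commute}
T(g\sigma\tau_1,\dots,g\sigma\tau_r)=T^\sigma(g\tau_1\hat\sigma,\dots,g\tau_r\hat\sigma),
\end{equation}
where $T^\sigma$ is $T$ with $\hat\sigma$ applied to its coefficients. Compare the instances of $g$ in the supports of the two sides. If $\sigma$ is injective, the $\sigma\tau_j$ are distinct and non-constant, so $\sigma E\subseteq E\hat\sigma$. If $\sigma$ has a substitution as a section, the $\tau_j\hat\sigma$ are distinct and non-constant. Also $T^\sigma$ is reduced, since the section recovers $T$ from it. So $E\hat\sigma\subseteq\sigma E$. In either case counting gives $\sigma E=E\hat\sigma$.

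This applies to
\[
\pi(u,w)=(u,w\cdot\cT),\qquad\iota_a(u,w)=(u,\langle a(u),w\rangle)\quad(a\in W(n)),
\]
since $\pi$ has the section $(u,\langle w,w\rangle)$ and $\iota_a$ is injective. Hence $\sigma E=E\hat\sigma$ holds also for $\sigma=\pi\iota_c$, which is $(u,w)\mapsto(u,c)$. So for $\tau\in E$ the last component of $\tau(p,u,c)$ is $c$. As $c\in C$ is arbitrary, the last component of $\tau$ is $w$. Next take $a(u)=u_l$. For $\tau\in E$ we have $\iota_a\tau=\tau'\hat\iota_a$ with $\tau'\in E$. The last components are $\langle\tau^l,w\rangle$ and $\langle u_l,w\rangle$, where $\tau^l$ is the $l$th component of $\tau$. So $\tau^l=u_l$. Thus $E$ contains at most the projection $(p,u,w)\mapsto(u,w)$.

By Theorem \ref{hyland} there is now $b=\one\cdot b$ in $X(k+n+1)$ with $\phi(x')=b\cdot x'$ for all $x'\approx x$ in $X(n+1)$. For $\sigma=\pi$ or $\iota_c$, equation (\ref{commute}) says that $b$ and $b\hat\sigma$ agree on the generator $g\sigma$, which is outside their supports. So $b=b\hat\sigma$. It follows that $b=b\hat\pi\hat\iota_c$, which means that $b$ lies in $X(k+n)$. Put $\psi(x)=b$. Then $\phi(x)=\psi(x)\cdot x$.

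Evaluation at a fresh generic cell shows that $b$ is uniquely determined by its stated properties. So it depends only on the $\approx$-class of $x$. Finally let $\sigma:C^m\to C^n$ be any substitution. Take $g\in X(n+1)$ generic over $x$ and fresh for $\psi(x)$ and $\psi(x\sigma)$. Then $g'=g(\sigma\times\mathrm{id}_C)$ is a generator with $g'\approx x\sigma$, and
\[
\psi(x\sigma)\cdot g'=\phi(g')=(\psi(x)\hat\sigma)\cdot g'.
\]
Hence $\psi(x\sigma)=\psi(x)\hat\sigma$.
\end{proof}

\subsection{The use of the switch}\label{switch}

\begin{lemma}\label{constant}
$\psi(x)=\psi(x')$ for all $x,x'\in X(n)$.
\end{lemma}
\begin{proof}
Take a switch $s$, and with two new variables $w,w'$ form
\[
y=s(w,w')\cdot x\cdot x'\in X(n+2).
\]
The points of $y_d$ depend only on $\chi(d)$, so the same is true of $\psi(y)_d=\psi(y_d)$. By Corollary \ref{corJ} there are $d,d'$ with different colours in $J$ such that $\psi(y_d)=\psi(y_{d'})$. Putting $d$ for $w$ turns $y_d$ into $x$ and $y_{d'}$ into $x'$.
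\end{proof}

\begin{proposition}\label{complete}
Every saturated complex is a complete $\Lambda$-algebra in $P\cL$.
\end{proposition}
\begin{proof}
A complex over the trivial algebra is terminal, so we may keep our assumption on $A$. Given $\phi$, let $a\in X(k)$ be the value of $\psi$ at $\cI\in X(0)$. By Lemma \ref{constant} and naturality $\psi(x)=a$ for all $x$, so $\phi(x)=a\cdot x$. Thus $\rho:X(k)\to X^X(k)$ is surjective. If $\rho(a)=\rho(a')$, evaluation at a generic cell fresh for both gives $\one\cdot a=\one\cdot a'$. So $\lambda(\rho(a))=\one\cdot a$ defines a map of presheaves. It is a section of $\rho$ because $\rho(\one\cdot a)=\rho(a)$.
\end{proof}

\subsection{The Fundamental Theorem in a fixed topos}

Let $\cR_\cL$ be the category of saturated complexes, over all $\Lambda$-algebras, and all homomorphisms between them. By Proposition \ref{complete} it is a full subcategory of the category of reflexive objects of $P\cL$ and maps preserving the interpretation of $\lambda$-terms. Call a map a \emph{weak equivalence} if it is bijective on points. Let $q:\cR_\cL\to\cR_\cL[\mathrm{we}^{-1}]$ be the functor which formally inverts the weak equivalences. That its target has small hom-sets is part of the theorem.

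\begin{theorem}\label{main}
Let $\cL$ be any non-trivial $\lambda$-theory. Then $X\mapsto\Gamma X$ and $A\mapsto\Lambda_A$ give equivalences of categories
\[
\cR_\cL[\mathrm{we}^{-1}]\;\simeq\;\Lambda\text{-algebras}\;\simeq\;\lambda\text{-theories},
\]
and the composite takes each reflexive object $X$ to a $\lambda$-theory isomorphic to $\End(X)$.
\end{theorem}
\begin{proof}
The second equivalence is Theorem \ref{hyland}, and the last claim follows from Propositions \ref{recognise} and \ref{complete}. Saturating the constant presheaves shows that $\Gamma$ is surjective on objects. It remains to treat maps, using Proposition \ref{saturate} throughout.

\emph{Every $f:\Gamma X\to\Gamma Y$ has the form $(\Gamma j)^{-1}\Gamma k$, where $k:X\to Z$ and $j:Y\to Z$ are in $\cR_\cL$ and $j$ is a weak equivalence.} To see this, push out the extension $\Gamma X\subseteq X$ along $\Gamma X\to\Gamma Y\subseteq Y$, and saturate.

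\emph{If $f_0,f_1:X\to Y$ agree on points then $qf_0=qf_1$.} Let $Z$ be a saturated extension of the complex $X'=X+_{\Gamma X}X$, with inclusions $i_0,i_1:X\to Z$. For any homomorphism $k$ from $X'$ to a saturated complex, pushing out and saturating gives maps $k'$ and $j$ in $\cR_\cL$, where $k'$ has domain $Z$, $j$ is a weak equivalence, and $k'|_{X'}=jk$. When $k$ is the codiagonal $X'\to X$, the map $k'$ is a weak equivalence and $k'i_0=k'i_1$. So $qi_0=qi_1$. When $k=(f_0,f_1)$ we get $jf_0=k'i_0$ and $jf_1=k'i_1$, so $qf_0=qf_1$.

For $f$, $k$ and $j$ as in the first statement, set $\Psi f=(qj)^{-1}qk$. Given a second choice with vertex $Z'$, apply the first statement to $\Gamma Z\cong\Gamma Y\cong\Gamma Z'$. It gives weak equivalences $Z\to Z''\leftarrow Z'$. The two composites from $X$ to $Z''$ agree on points, as do the two from $Y$. By the second statement $\Psi f$ is independent of the choice.

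Suppose that composable maps $f$ and $f'$ are given by $(k,j)$ and $(k',j')$. Choose $(l,m)$ giving $\Gamma k'(\Gamma j)^{-1}$. Then $q(lj)=q(mk')$, so
\[
\Psi f'\,\Psi f=q(mj')^{-1}q(lk)=\Psi(f'f).
\]
Clearly $\Psi\Gamma k=qk$ and $\Gamma\Psi f=f$. Every map of the localisation is a composite of maps $qk$ and $(qj)^{-1}$, so $\Psi$ is inverse to $\Gamma$ on each hom-set.
\end{proof}

The answer to Hyland's question follows.

\begin{corollary}
If $\cL$ is non-trivial, every $\lambda$-theory is isomorphic to the endomorphism $\lambda$-theory of a reflexive object of $P\cL$. If $\cL$ is trivial, only the trivial theory is.
\end{corollary}
\begin{proof}
The first part is contained in the theorem. In the second case $P\cL$ is equivalent to the category of sets, and Cantor's theorem applies.
\end{proof}

By \cite[Section 3.5]{Hyland}, $P\cL$ is equivalent to the category of right actions of the monoid $\cL(1)$. Taking $\cL=\Lambda$ gives the countable monoid promised in the Introduction.

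One might hope to avoid the localisation by choosing the reflexive objects functorially. No fixed category allows that.

\begin{proposition}
There is no functor $A\mapsto X_A$ from $\Lambda$-algebras to the reflexive objects of a cartesian closed category with natural isomorphisms of $\Lambda$-algebras $\Gamma X_A\cong A$.
\end{proposition}
\begin{proof}
Let $A$ be free on $z_0,z_1,\dots$, and let $f$ be the endomorphism $z_i\mapsto z_{i+1}$. The map $X_f:X_A\to X_A$ would be represented by a point. So there would be $a\in A$ with $a\cdot z_i=z_{i+1}$ for all $i$. This fails once $z_{i+1}\notin\supp a$.
\end{proof}

\section{Hausdorff spaces}\label{spaces}

Compactly generated Hausdorff spaces form a cartesian closed category \cite{Steenrod}. Products and function spaces carry the compactly generated refinements of the product and compact-open topologies. Here the new generators have to be points, so the algebra will grow. In return a single cell is enough.

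Fix a countable non-trivial $\Lambda$-algebra $A$. The notation of this section is independent of Sections 3 and 4.

\subsection{An algebra generated by the plane}

Let $D=\{d_0,d_1,\dots\}$ be an infinite closed discrete subset of $\RR^2$, and let $Q$ be a countable dense set disjoint from it. Put $B=A[\RR^2\setminus D]$. Define $\iota:\RR^2\to B$ by $\iota z=z$ for $z\notin D$, and by letting $\iota d_0,\iota d_1,\dots$ enumerate the countable algebra $A[Q]$. Let $P$ be the disjoint union of copies of $(\RR^2)^n$, one for each $n$ and each $t\in\Lambda_A(n)$. Give $B$ the quotient topology from
\[
P\to B,\qquad(t,y_1,\dots,y_n)\mapsto t(\iota y_1,\dots,\iota y_n).
\]
Write $P$ as an increasing union of compact sets $P_N$ whose interiors cover it, and let $B_N$ be the image of $P_N$.

\begin{lemma}\label{hausdorff}
$B$ is a Hausdorff topological $\Lambda$-algebra, $\iota$ is continuous, and every compact subset of $B$ lies in some $B_N$.
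\end{lemma}
\begin{proof}
First we show that the kernel of $P\to B$ is closed. After adding dummy variables, we must show that if tuples $y^i$ converge to $y$ and $t(\iota y^i)=t'(\iota y^i)$ for all $i$, then $t(\iota y)=t'(\iota y)$. Only finitely many $d\in D$ occur as coordinates of the $y^i$. Let $E$ be the finite set consisting of these $d$ and the supports of the $\iota d$. Pass to a subsequence in which each coordinate $y^i_j$ is either a fixed element of $E$ or never in $E$, and in which the equalities between coordinates do not depend on $i$. There is then an endomorphism of $B$ over $A$ which sends each $y^0_j\notin E$ to $\iota y_j$ and fixes the other generators. It takes $\iota y^0$ to $\iota y$, and so gives the required equation.

It follows that compact subsets of $P$ have closed images in $B$. So each $B_N$ is the quotient of $P_N$ by a closed equivalence relation and is compact Hausdorff. Moreover $B$ has the weak topology of the increasing union of the $B_N$. For such unions, the $k_\omega$-spaces, three facts are standard \cite{FT}: they are Hausdorff, every compact subset lies in some stage, and finite products of quotient maps between them are quotient maps. Each operation $B^m\to B$ lifts to a continuous map $P^m\to P$, and so is continuous. Finally $\iota$ is a restriction of the quotient map.
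\end{proof}

\subsection{A rigid set of generators}

Call a subset of $\RR^2\times\RR^2$ \emph{thin} if it lies in $(E\times\RR^2)\cup(\RR^2\times E)$ for some countable $E$. Countable unions of thin sets are thin.

\begin{lemma}\label{plane}
There is a set $Z$ with $D\cup Q\subseteq Z\subseteq\RR^2$ such that
\begin{enumerate}
\item[(a)] $Z$ meets every uncountable closed set;
\item[(b)] every compact $R\subseteq\RR^2\times\RR^2$ which misses the diagonal and is not thin contains a pair $(z,y)$ with $z\in Z$ and $y\notin Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $R$ as in (b), remove all its relatively open thin subsets. By second countability what is removed is thin. So a non-empty compact set remains, none of whose non-empty relatively open subsets is thin. Each such subset contains two pairs differing in both coordinates. Repeated splitting then gives a Cantor set in $R$ on which both projections are injective.

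List the requirements of (a) and (b) in order type $2^{\aleph_0}$. Begin by accepting the points of $D\cup Q$. At each stage fewer than $2^{\aleph_0}$ points have been decided. For (a), accept an undecided point of the closed set. For (b), choose $(z,y)$ in the Cantor set with both coordinates undecided, accept $z$ and reject $y$. Let $Z$ be the set of accepted points.
\end{proof}

By (a), $Z$ has size $2^{\aleph_0}$. Since uncountable Borel sets contain Cantor sets, (a) also shows that a Borel set which meets $Z$ in a countable set is countable.

Let $X=A[Z\setminus D]$, with the compactly generated refinement of its topology as a subspace of $B$. It is a $\Lambda$-algebra in compactly generated Hausdorff spaces. The map $\iota:Z\to X$ is continuous because $Z$ is metrizable.

\begin{proposition}\label{fromZ}
Every continuous $f:Z\to X$ has the form $f(z)=t(\iota z)$ for a unary polynomial $t$ over $X$.
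\end{proposition}
\begin{proof}
Let $H$ be the closure of the graph of $f$ in $\RR^2\times B$. As $B$ is Hausdorff, $(z,b)\in H$ and $z\in Z$ imply $b=f(z)$. Put
\[
R=\{(z,y)\mid y\neq z\text{, and }y\in\supp b\text{ for some }(z,b)\in H\}.
\]
For a reduced polynomial $t$ over $A$ and an index $j$, consider the tuples $(z,y_1,\dots,y_n)$ such that the $y_l$ are distinct and outside $D$, $y_j\neq z$, and $(z,t(y_1,\dots,y_n))\in H$. They form a locally closed subset of a Euclidean space. The set $R$ is the union of the projections of these countably many sets to $(z,y_j)$, so it is $\sigma$-compact. If $(z,y)\in R$ and $z\in Z$, then $y\in\supp f(z)\subseteq Z$. By Lemma \ref{plane}(b), $R$ is thin.

Hence there is a countable $E\subseteq Z\setminus D$ with $\supp f(z)\subseteq E\cup\{z\}$ for all but countably many $z\in Z$. By enlarging $E$ we may remove the exceptions. So $Z$ is covered by the countably many relatively closed sets
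\[
Z_t=\{z\in Z\mid f(z)=t(\iota z)\},\qquad t\in A[E][\xi].
\]
For $t\neq t'$ we have $Z_t\cap Z_{t'}\subseteq D\cup E$.

Let $F_t$ be the closure of $Z_t$ in the plane. The points which do not lie in exactly one $F_t$ form a Borel set $N$ meeting $Z$ in a countable set. So $N$ is countable, and $\RR^2\setminus N$ is path connected. By Sierpi\'nski's theorem \cite[Theorem 6.1.27]{Engelking}, a partition of $[0,1]$ into countably many closed sets has only one non-empty member. So every path in $\RR^2\setminus N$ stays in one $F_t$. Therefore some $F_t$ contains the dense set $\RR^2\setminus N$, and $Z_t=Z$.
\end{proof}

\subsection{The representation}

\begin{theorem}\label{top}
For every countable non-trivial $\Lambda$-algebra $A$, the free extension $X$ of $A$ by $2^{\aleph_0}$ indeterminates carries a compactly generated Hausdorff topology in which it is complete. Thus $X$ is a reflexive object and $\End(X)\cong\Lambda_X$.
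\end{theorem}
\begin{proof}
Take $X$ as above, and let $\phi:X\to X$ be continuous. By Proposition \ref{fromZ}, $\phi$ agrees with a polynomial on $\iota Z$, which contains $A[Q]$. Every element of $X$ is the limit in $B$ of a sequence from $A[Q]$, and the refinement does not change convergent sequences. So $\phi$ agrees with the polynomial everywhere. Hence there is $\lambda\phi\in X$ which satisfies the conditions
\begin{equation}\label{graph}
\one\cdot b=b,\qquad b\cdot x=\phi(x)\quad\text{for all }x\in X
\end{equation}
on $b$. It is the only solution in $B$, as one sees by taking for $x$ a generator outside the supports of two solutions. We have $\rho\lambda=\mathrm{id}$ and $\lambda\rho(a)=\one\cdot a$, and only the continuity of $\lambda$ is in question.

It suffices to show that $\lambda:\mathcal K\to B$ is continuous for each compact $\mathcal K\subseteq X^X$. Its graph is closed by (\ref{graph}). So it is enough to show that its image lies in a compact set.

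Let $Y\subseteq Q$ be infinite and compact. The set $\{\phi(y)\mid\phi\in\mathcal K,\ y\in Y\}$ is compact, so it lies in some $B_N$. Let $E$ be the union of the supports of the $\iota d$, for the finitely many $d\in D$ which occur as coordinates in $P_N$. Given $\phi\in\mathcal K$, choose $y\in Y$ outside the finite set $E\cup\supp\lambda\phi$, and write
\[
(\lambda\phi)\cdot y=t(\iota y_1,\dots,\iota y_n),\qquad(t,y_1,\dots,y_n)\in P_N.
\]
Replace the generator $y$ by an indeterminate. This fixes $\lambda\phi$ and every $\iota y_j$ with $y_j\neq y$. Abstracting the indeterminate by Theorem \ref{hyland} gives $\lambda\phi=t'(\iota y_1,\dots,\iota y_n)$, where $t'\in\Lambda_A(n)$ depends only on $t$ and $\{j\mid y_j=y\}$. Only finitely many $t'$ arise, and the $y_j$ are bounded. So $\lambda\mathcal K$ lies in the image of a compact subset of $P$.
\end{proof}

\begin{corollary}
Every consistent congruence on $\lambda$-terms containing $\beta$-equality is the equational theory of a reflexive compactly generated Hausdorff space. In particular there is such a space $X$, with more than one point, which is homeomorphic to $X^X$.
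\end{corollary}
\begin{proof}
Let $A$ be the algebra of closed terms modulo the congruence. Two terms have the same interpretation in $\End(X)$ just when their abstractions over a common context agree in $X$, and $A\to X$ is injective. For the last claim take $\beta\eta$-equality and use Proposition \ref{recognise}.
\end{proof}

\section{Conclusions and questions}

The $\lambda$-theories represented in $P\cL$ reveal nothing about $\cL$ except whether it is trivial. The construction suggests why: it uses from $\cL$ only a pairing and a supply of constants as large as the supply of operations. It would be good to know how much less will do. Is there a non-trivial reflexive simplicial set, for example? In that case each representable has only finitely many points, and Lemma \ref{colour} has no evident analogue.

The topological result is less exact than Theorem \ref{main}. It captures every equational theory, but represents a countable $\Lambda$-algebra only after indeterminates have been adjoined. I do not know which algebras are represented as they stand. The spaces also depend on a well-ordering of the continuum. Can a non-trivial reflexive Hausdorff space be described explicitly, and can it be metrizable?

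\begin{thebibliography}{99}
\bibitem{DeFaveri} A. De Faveri. What is a model of the linear lambda calculus? arXiv:2607.20088, 2026.
\bibitem{deGroot} J. de Groot. Groups represented by homeomorphism groups I. \emph{Math. Ann.} 138 (1959), 80--102.
\bibitem{DHP} P. Di Gianantonio, F. Honsell and G. Plotkin. Uncountable limits and the lambda calculus. \emph{Nordic J. Comput.} 2 (1995).
\bibitem{Engelking} R. Engelking. \emph{General Topology}. Revised edition, Heldermann, 1989.
\bibitem{FT} S. P. Franklin and B. V. Smith Thomas. A survey of $k_\omega$-spaces. \emph{Topology Proc.} 2 (1977), 111--124.
\bibitem{HM} K. H. Hofmann and M. W. Mislove. All compact Hausdorff lambda models are degenerate. \emph{Fund. Inform.} 22 (1995), 23--52.
\bibitem{HR} F. Honsell and S. Ronchi Della Rocca. An approximation theorem for topological lambda models and the topological incompleteness of lambda calculus. \emph{J. Comput. System Sci.} 45 (1992), 49--75.
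\bibitem{Hyland} J. M. E. Hyland. Classical lambda calculus in modern dress. \emph{Math. Structures Comput. Sci.} 27 (2017), 762--781. arXiv:1211.5762.
\bibitem{Jech} T. Jech. \emph{Set Theory}. Third edition, Springer, 2003.
\bibitem{LWA} A. van der Leer, K. Wullaert and B. Ahrens. Scott's Representation Theorem and the univalent Karoubi envelope. arXiv:2506.22196, 2025.
\bibitem{Nester} C. Nester. On models of the planar lambda calculus. arXiv:2609.16798, 2026.
\bibitem{Rice} M. D. Rice. Reflexive objects in topological categories. \emph{Math. Structures Comput. Sci.} 6 (1996).
\bibitem{Salibra} A. Salibra. Topological incompleteness and order incompleteness of the lambda calculus. \emph{ACM Trans. Comput. Log.} 4 (2003), 379--401.
\bibitem{Scott} D. S. Scott. Relating theories of the $\lambda$-calculus. In \emph{To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980, 403--450.
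\bibitem{Shelah} S. Shelah. Infinite abelian groups, Whitehead problem and some constructions. \emph{Israel J. Math.} 18 (1974), 243--256.
\bibitem{Steenrod} N. E. Steenrod. A convenient category of topological spaces. \emph{Michigan Math. J.} 14 (1967), 133--152.
\bibitem{Trnkova} V. Trnkov\'a. Semirigid spaces. \emph{Trans. Amer. Math. Soc.} 343 (1994), 305--325.
\bibitem{TS} V. Trnkov\'a and J. Sichler. All clones are centralizer clones. \emph{Algebra Universalis} 61 (2009).
\bibitem{VPH} P. Vop\v enka, A. Pultr and Z. Hedrl\'\i n. A rigid relation exists on any set. \emph{Comment. Math. Univ. Carolin.} 6 (1965), 149--155.
\end{thebibliography}

\end{document}
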